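\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[body={15.5cm,21cm},top=3cm]{geometry}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Li}{\mathcal{L}^{\infty}}
\newcommand{\Di}{\mathcal{D}^{\infty}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Time-Consistent Valuations, Minimal Supersolutions\\ and Mean-Field Reflected BSDEs}
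\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all cash-invariant, time-consistent and arbitrage-free valuations with the Fatou property on a Brownian filtration. They are exactly the minimal supersolution operators of backward stochastic differential equations with an arbitrage-free lower semicontinuous generator. The generator is unique and may take the value $+\infty$. We assume no convexity, domination, strict monotonicity or continuity from above. The proof rests on a decomposition theorem which needs no continuity at all: the local supermartingales of any such valuation, with or without the Fatou property, are the supersolutions of a single equation. As an application, we solve mean-field reflected equations with no upper growth condition on the driver.
\end{abstract}

\noindent\textbf{MSC-classification}: 60H10, 60G44, 60G40, 91G70

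\section{Introduction}

Fix $T>0$ and a complete probability space $(\Omega,\sF,\bP)$ carrying a $d$-dimensional Brownian motion $B$. We write $(\sF_t)_{0\le t\le T}$ for the augmented filtration of $B$ and $\mathcal P$ for its predictable $\sigma$-field. We study the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tg(s,Z_s)\,ds-\int_t^TZ_s\,dB_s+K_T-K_t,\qquad 0\le t\le T,
\end{equation}
where $\xi$ is bounded, $K$ is non-decreasing, and the generator $g$ is only lower semicontinuous in $z$ and may be infinite. Our purpose is to show that these equations account for every cash-invariant, time-consistent and arbitrage-free way of valuing bounded claims.\medskip

The question arises naturally for reflected BSDEs. Their solutions are values of optimal stopping problems, in the Lipschitz case \cite{EKP} and in the quadratic case \cite{KL,BY}:
\begin{equation}\label{snell}
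Y_t=\esssup_{\tau\ge t}\cE_t[L_\tau],
\end{equation}
where $\cE$ is the nonlinear expectation defined by the driver. Djehiche, Elie and Hamad\`ene \cite{DEH} let the obstacle depend on $Y$ and on its law. Djehiche, Dumitrescu and Zeng \cite{DDZ} solved such mean-field equations through \eqref{snell}, and Hu, Moreau and Wang \cite{HMW} did so for quadratic drivers. Formula \eqref{snell} makes sense for any time-consistent valuation, see \cite{BY1}. One would like to know whether there is always a BSDE behind it, and of which kind.\medskip

Coquet, Hu, M\'emin and Peng \cite{CHMP} proved that a strictly monotone, cash-invariant, time-consistent expectation solves a Lipschitz BSDE if it is dominated by the expectation with generator $\kappa|z|$. Hu, Ma, Peng and Yao \cite{HMPY} reached quadratic generators under other domination conditions. Zheng and Li \cite{ZL} and Zheng \cite{Z} weakened the domination, or replaced it by an absolute continuity condition. These theorems all lead to \eqref{bsde} with $K=0$.\medskip

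Many valuations cannot be obtained with $K=0$. Superhedging under portfolio constraints is one example \cite{CKS,P99}. Superquadratic generators give another, as Delbaen, Hu and Bao \cite{DHB} showed. The relevant object is then the smallest $Y$ satisfying \eqref{bsde}. It was constructed by Drapeau, Heyne and Kupper \cite{DHK} for convex generators, and by Heyne, Kupper and Mainberger \cite{HKM} for lower semicontinuous generators with an affine lower bound. In the converse direction, the closest result to ours is that of Delbaen, Peng and Rosazza Gianin \cite{DPR}. They represent the penalty of a \emph{convex} time-consistent valuation with the Fatou property which dominates the linear expectation. Their argument is based on convex duality, and we know of no counterpart without convexity.\medskip

We give such a counterpart, and we also replace the lower bound by absence of arbitrage. The word \emph{valuation} refers to the axioms (E1)--(E4) of Definition \ref{defval}. There are two main results.
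\begin{itemize}
\item For every valuation there is a unique generator $g$ whose supersolutions are exactly the local supermartingales of the valuation (Theorem \ref{thdec}). No continuity is assumed, either in time or in the claim. Path regularity, the semimartingale property and a local quadratic lower bound on $g$ are conclusions. This is a non-convex analogue of the optional decomposition under constraints \cite{FK}.
\item Taking the minimal supersolution is a bijection from the arbitrage-free generators onto the valuations with the Fatou property (Theorem \ref{thmain}). In particular, the valuations with this property which dominate the linear expectation correspond to all lower semicontinuous $g\ge0$ with $g(\cdot,0)=0$. Each of them is an increasing limit of Lipschitz $g$-expectations (Corollary \ref{corpos}).
\end{itemize}
We do not treat unbounded claims, filtrations with jumps, or valuations which are not cash invariant. For generators which take negative values, absence of arbitrage is a condition on the supersolutions and not a pointwise condition on $g$.\medskip

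The first step of the proof is an automatic continuity property. Using stopping times, we split a rare event into a chain of moderately rare events. Absence of arbitrage then shows that, up to a localizing time, a loss on a rare event has little effect on the value. From this we get the semimartingale property, in the spirit of the arbitrage proof of the Bichteler--Dellacherie theorem \cite{BSV}. Supermartingales can then be spliced along predictable sets, so their characteristics form a decomposable set in the sense of Hiai and Umegaki \cite{HU}. This set is the epigraph of $g$. For the opposite direction we extend the limit theorems of \cite{P99,HKM}, using the exponential change of variable of \cite{Ko} and a truncation of Boccardo and Murat \cite{BM}.\medskip

Section 2 builds a valuation from a generator. Section 3 proves the decomposition theorem, and Section 4 the bijection. Section 5 returns to \eqref{snell} and to mean-field reflected BSDEs. The Appendix shows that, under the Fatou property, the axioms need only be imposed at deterministic times.

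\subsubsection*{Notation.}
We use the following objects.
\begin{description}
\item[$\bullet$] $\cT$ is the set of $[0,T]$-valued stopping times, and $\cT_t=\{\tau\in\cT:\tau\ge t\}$;
\item[$\bullet$] $\Li_\tau$ is the space of bounded $\sF_\tau$-measurable random variables, and $\Li=\Li_T$;
\item[$\bullet$] $\Di$ is the space of bounded c\`adl\`ag adapted processes, and $\|\cdot\|$ is the essential supremum norm;
\item[$\bullet$] $\bE_\tau$ and $\bP_\tau$ are the conditional expectation and probability given $\sF_\tau$;
\item[$\bullet$] $X^\tau$ is the stopped process, and $H\cdot X$ the stochastic integral;
\item[$\bullet$] $\mathbb D$ is the set of dyadic times $kT2^{-n}$ in $[0,T]$;
\item[$\bullet$] $\mathcal P_1(\mathbb R)$ is the set of laws with a first moment, with the Wasserstein distance $W_1$.
\end{description}
``A.e.'' refers to $d\bP\otimes dt$, and ``ucp'' to uniform convergence in probability. In the Brownian filtration, local martingales are integrals with respect to $B$, and all stopping times and c\`adl\`ag adapted processes are predictable. We use the measurable projection and selection theorems for the measure $d\bP\otimes dt$ without further mention.

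\section{From generators to valuations}

\subsection{Preliminaries}

\begin{definition}\label{defval}
A valuation is a family of maps $\cE_\tau:\Li\to\Li_\tau$, $\tau\in\cT$, such that:
\begin{description}
\item[(E1)] $\cE_\tau[\xi]\le\cE_\tau[\xi']$ if $\xi\le\xi'$;
\item[(E2)] $\cE_\tau[0]=0$, and $\cE_\tau[\xi+\eta]=\cE_\tau[\xi]+\eta$ for $\eta\in\Li_\tau$;
\item[(E3)] $\cE_\sigma[\cE_\tau[\xi]]=\cE_\sigma[\xi]$ if $\sigma\le\tau$;
\item[(E4)] $\cE_0[\xi]>0$ if $\xi\ge0$ and $\bP(\xi>0)>0$.
\end{description}
It has the Fatou property if, in addition,
\begin{description}
\item[(E5)] $\cE_0[\xi_n]\uparrow\cE_0[\xi]$ whenever $\xi_n\uparrow\xi$ in $\Li$ almost surely.
\end{description}
\end{definition}
One may think of $\cE_\tau[\xi]$ as an ask price, in which case (E4) excludes arbitrage.

By (E1) and (E2), $|\xi-\xi'|\le\eta\in\Li_\tau$ implies $|\cE_\tau[\xi]-\cE_\tau[\xi']|\le\eta$. Thus $\cE_\tau$ is $1$-Lipschitz for $\|\cdot\|$. It is also \emph{local}: $\cE_\tau[\xi]=\cE_\tau[\xi']$ on any $F\in\sF_\tau$ on which $\xi=\xi'$. Locality and (E3), applied at $\sigma\wedge\tau$, give
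\begin{equation}\label{compat}
\cE_\sigma[\xi]=\cE_\tau[\xi]\ \text{ on }\{\sigma=\tau\},\qquad
\cE_\sigma[\eta]=\cE_{\sigma\wedge\tau}[\eta]\ \text{ for }\eta\in\Li_\tau.
\end{equation}
Under (E5), every bounded sequence satisfies
\begin{equation}\label{fatou}
\cE_\tau[\liminf\xi_n]\le\liminf\cE_\tau[\xi_n].
\end{equation}
It is enough to check this when $\xi_n\uparrow\xi$. Put $\eta=\lim\cE_\tau[\xi_n]\le\cE_\tau[\xi]$. Then $\cE_0[\xi_n-\eta]=\cE_0[\cE_\tau[\xi_n]-\eta]\le0$. Hence $\cE_0[\cE_\tau[\xi]-\eta]\le0$ by (E5), and $\eta=\cE_\tau[\xi]$ by (E4).

\begin{definition}
A generator is a $\mathcal P\otimes\mathcal B(\mathbb R^d)$-measurable map $g$ with values in $[-\infty,+\infty]$ which is lower semicontinuous in $z$. We identify generators which agree, for all $z$, outside a $d\bP\otimes dt$-null set. A supersolution for $g$ is a process
\[
X_t=X_0-\int_0^ta_s\,ds+\int_0^tZ_s\,dB_s-K_t,\qquad a\ge g(\cdot,Z)\ \text{ a.e.},
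\]
where $a,Z$ are predictable, $\int_0^T(|a_s|+|Z_s|^2)ds<\infty$ a.s., and $K$ is c\`adl\`ag, adapted and non-decreasing with $K_0=0$.

A generator is arbitrage-free if $g(\cdot,0)=0$ and, for every $\xi\in\Li$ with $\xi\ge0$ and $\bP(\xi>0)>0$,
\begin{equation}\label{NA}
\inf\{X_0:\ X\text{ is a bounded supersolution and }X_T\ge\xi\}>0.
\end{equation}
\end{definition}

Two operations preserve supersolutions. The first is the minimum. Indeed, by the Tanaka--Meyer formula, $X\wedge X'$ is the sum of $\one_{\{X_-\le X'_-\}}\cdot X+\one_{\{X_->X'_-\}}\cdot X'$ and a non-increasing process. The second is switching from $X$ to $X'+\eta$ at a stopping time $\tau$, where $\eta\in\Li_\tau$ and $X'_\tau+\eta\le X_\tau$. If $g(\cdot,0)=0$, then constants are supersolutions, and so are $X^\tau$ and $\one_F(X-X^\tau)$ for $F\in\sF_\tau$.

\begin{remark}\label{remdet}{\upshape
Suppose that $g'(\cdot,0)\le0$ and that every bounded continuous supersolution for $g'$ is a supersolution for $g$. Then $g\le g'$. Otherwise we could select a bounded predictable pair $(Z,a)$ with $g'(\cdot,Z)\le a<g(\cdot,Z)$ on a non-null set, and $(Z,a)=0$ elsewhere. The process $\int Z\,dB-\int a\,dt$, stopped at a high level, would contradict the assumption.}
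\end{remark}

\begin{remark}\label{remex}{\upshape
If $g\ge0$ and $g(\cdot,0)=0$, bounded supersolutions are supermartingales, so $g$ is arbitrage-free. Examples are $|z|^4$, the fixed cost $\one_{\{z\ne0\}}$, and the function equal to $0$ on a closed set containing the origin and to $+\infty$ outside it. By an exponential change of variable and Girsanov's theorem, the condition $g\ge0$ can be relaxed to $g\ge-\kappa(|z|+|z|^2)$ for a constant $\kappa$.}
\end{remark}

\subsection{Minimal supersolutions}

\begin{theorem}\label{thgen}
Let $g$ be arbitrage-free. For every $\xi\in\Li$ there is a smallest bounded supersolution $Y^\xi$ with $Y^\xi_T\ge\xi$, and it satisfies \eqref{bsde}. The formula $\cE^g_\tau[\xi]=Y^\xi_\tau$ defines a valuation with the Fatou property.
\end{theorem}

The proof uses a lower bound on $g$. For $\gamma>0$ put
\[
\alpha^\gamma_t=\sup_{z\in\mathbb R^d}\big(-g(t,z)-\gamma|z|^2\big)^+,
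\]
which is non-increasing in $\gamma$, and consider the condition
\begin{description}
\item[(Q)] $\lim_{\gamma\to\infty}\int_0^T\alpha^\gamma_t\,dt<\infty$ a.s.
\end{description}
Under (Q), the process $g(\cdot,Z)$ attached to a supersolution is integrable in time. We may then take $a=g(\cdot,Z)$ by enlarging $K$, as in \eqref{bsde}.

\begin{lemma}\label{lemQ}
Suppose that $g(\cdot,0)=0$ and that \eqref{NA} holds with the infimum restricted to non-negative $X$. Then $\int_0^T\alpha_t^\gamma\,dt\to0$ a.s.\ as $\gamma\to\infty$.
\end{lemma}
\begin{proof}
If not, there are $\eps>0$ and an event $E$, with $\bP(E)=2q>0$, on which $\int_0^T\alpha^n_t\,dt>\eps$ for all $n$. Select near maximizers in the definition of $\alpha^n$, and replace them by $0$ where $\alpha^n=0$ or where they are too large. This yields bounded predictable processes $Z^n,b^n$ with
\[
g(\cdot,Z^n)\le-b^n,\qquad b^n\ge n|Z^n|^2,\qquad
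\bP\Big(E\cap\Big\{\int_0^Tb^n_t\,dt<\eps\Big\}\Big)\le\frac1n.
\]
Set both processes to $0$ once $\int b^n\,dt$ has reached $\eps$. Then $N^n=\int Z^n\,dB$ satisfies $\langle N^n\rangle_T\le\eps/n$. For $k\ge1$, choose $n_k$ such that the event
\[
F_k=\Big\{\int_0^Tb^{n_k}_t\,dt=\eps,\ \sup_t|N^{n_k}_t|<2^{-k}\Big\}
\]
satisfies $\bP(E\setminus F_k)\le q2^{-k}$. Then $F=\bigcap_kF_k$ has probability at least $q$. Stop the process $2^{-k}+\int b^{n_k}dt+N^{n_k}$ when $|N^{n_k}|$ reaches $2^{-k}$. We obtain a bounded non-negative supersolution which starts from $2^{-k}$ and ends above $\eps\one_F$. Since $k$ is arbitrary, this is a contradiction.
\end{proof}

\begin{lemma}\label{lemlim}
Let $g$ satisfy \emph{(Q)}, and let $X^n$ be uniformly bounded supersolutions converging pointwise to $V$. Then
\[
X_t=\lim_{s\downarrow t,\,s\in\mathbb D}V_s\quad(t<T),\qquad X_T=V_T,
\]
defines a supersolution, and $X_t\le V_t$ a.s.\ for each $t$.
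\end{lemma}
\begin{proof}
Let $\tau=\inf\{t:\int_0^t\alpha^\gamma_s\,ds>\gamma\}\wedge T$. The events $\{\tau=T\}$ increase to $\Omega$ as $\gamma\to\infty$, and it suffices to prove the conclusion on each of them. After stopping at $\tau$, we may thus assume that
\[
\hat g(t,z):=g(t,z)+\alpha_t+\gamma|z|^2\ge0,\qquad\int_0^T\alpha_t\,dt\le\gamma,
\]
for some $\alpha\ge0$. Put $\phi_t(x)=-\exp(-2\gamma(x-\int_0^t\alpha_s\,ds))$. By It\^o's formula, a bounded process $X$ is a supersolution with integrand $Z$ if and only if $U=\phi(X)$ has the form
\begin{equation}\label{expform}
dU=\zeta\,dB-dC,\qquad\zeta=wZ,\qquad dC\ge w\,\hat g(\cdot,Z)\,dt,\qquad\text{where }w=-2\gamma U.
\end{equation}
Hence the $U^n=\phi(X^n)$ are uniformly bounded supermartingales, and $\bE[C^n_T+\int_0^T|\zeta^n_t|^2dt]$ is bounded in $n$.

The limit $\phi(V)$ is a supermartingale. So $X$ is well defined, and $U=\phi(X)$ is a c\`adl\`ag supermartingale with $U_t\le\phi_t(V_t)$. Equality holds a.s.\ for each $t$ in a set $I\ni T$ with countable complement. Write $dU=\zeta\,dB-dC$, $w=-2\gamma U$ and $Z=\zeta/w$.

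Let $\psi$ be a convex $C^2$ function with $|\psi'|\le2\eps$ and $\psi''\ge\one_{[-\eps,\eps]}$. In It\^o's formula for $\psi(U^n-U)$ the jump correction is non-negative. Therefore
\[
\bE\int_0^T\one_{\{|U^n_t-U_t|\le\eps\}}|\zeta^n_t-\zeta_t|^2dt\le c\,\eps,
\]
with $c$ independent of $n$ and $\eps$. Since $U^n\to U$ a.e., it follows that $\zeta^n\to\zeta$ in measure, and hence weakly in $L^2$. Along a subsequence, $(w^n,Z^n)\to(w,Z)$ a.e.

For $s<t$ in $I$ we get $C^n_t-C^n_s\to C_t-C_s$ weakly in $L^2(\Omega)$. Fatou's lemma and lower semicontinuity give, for every $F\in\sF_T$,
\[
\bE[\one_F(C_t-C_s)]\ge\liminf_n\bE\Big[\one_F\int_s^tw^n_r\,\hat g(r,Z^n_r)\,dr\Big]
\ge\bE\Big[\one_F\int_s^tw_r\,\hat g(r,Z_r)\,dr\Big].
\]
By right-continuity, $U$ satisfies \eqref{expform}.
\end{proof}

\begin{lemma}\label{lemmin}
Let $g$ satisfy \emph{(Q)} and let $L\in\Di$. If some bounded supersolution dominates $L$, then there is a smallest supersolution $Y\ge L$, and $Y_T=L_T$.
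\end{lemma}
\begin{proof}
The supersolutions above $L$ are stable under minima. So there is a bounded non-increasing sequence of them which converges, at every $t\in\mathbb D$, to the essential infimum of the whole family. Let $Y$ be the supersolution given by Lemma \ref{lemlim}. By right-continuity, it lies above $L$ and below every member of the family. Finally, lowering $Y_T$ to $L_T$ gives a supersolution, so $Y_T=L_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thgen}]
Let $X$ be a bounded supersolution with $X_T\ge\eta\in\Li_\tau$. Applying \eqref{NA} to $\one_{\{X_\tau<\eta\}}(X-X^\tau)$ shows that $X_\tau\ge\eta$. In particular, $X_T\ge\xi$ implies $X\ge-\|\xi\|$. So $Y^\xi$ is given by Lemmas \ref{lemQ} and \ref{lemmin}, with $L=-\|\xi\|$ on $[0,T)$ and $L_T=\xi$. We also get $Y^0=0$ and $|Y^\xi|\le\|\xi\|$.

Property (E1) follows from minimality, and (E4) is \eqref{NA}. For $\eta\in\Li_\tau$, switch at $\tau$ from a large constant to $Y^\xi+\eta$. This shows that $Y^{\xi+\eta}_\tau\le Y^\xi_\tau+\eta$, and (E2) follows by symmetry.

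Now take $\eta=Y^\xi_\tau$. Stopping $Y^\xi$ at $\tau$ shows that $Y^\eta\le Y^\xi$ on $[0,\tau]$. Since $Y^\eta_\tau=\eta$, we can switch from $Y^\eta$ to $Y^\xi$ at $\tau$, which gives the reverse inequality. This proves (E3).

If $\xi_n\uparrow\xi$, Lemma \ref{lemlim} applied to $Y^{\xi_n}$ gives a bounded supersolution $X$ with $X_T=\xi$ and $X_0\le\lim Y^{\xi_n}_0$. This proves (E5).
\end{proof}

\section{Valuations without continuity}

In this section $\cE$ satisfies (E1)--(E4) only. A process $X\in\Di$ is an \emph{$\cE$-supermartingale} if $\cE_\sigma[X_\tau]\le X_\sigma$ for all $\sigma\le\tau$ in $\cT$. By \eqref{compat}, this property is preserved by stopping. A c\`adl\`ag adapted process $X$ is a \emph{local $\cE$-supermartingale} if, for every $p>0$, there is $\tau\in\cT$ with $\bP(\tau<T)\le p$ such that $X^\tau$ is a bounded $\cE$-supermartingale. We denote this class by $\cM$.

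\begin{theorem}\label{thdec}
For every valuation $\cE$ there is a unique generator $g$ whose supersolutions are exactly the local $\cE$-supermartingales. It satisfies $g(\cdot,0)=0$ and
\[
\lim_{\gamma\to\infty}\int_0^T\sup_z\big(-g(t,z)-\gamma|z|^2\big)^+dt=0\quad\text{a.s.}
\]
For every $\xi\in\Li$ there is a triple $(Y,Z,K)$ satisfying \eqref{bsde} such that $Y_\tau=\cE_\tau[\xi]$ for all $\tau\in\cT$.
\end{theorem}

We localize by the following device. For an event $E$ with $\bP(E)<1/2$, put $\tau_E=\inf\{t:\bP_t(E)\ge1/2\}\wedge T$. Since martingales are continuous, $\bP_{\tau_E}(E)\le1/2$. Hence
\begin{equation}\label{avoid}
\bP(\tau_E<T)\le2\bP(E),\qquad\text{and every }F\in\sF_{\tau_E}\text{ with }F\subset E\text{ is null.}
\end{equation}
For instance, if $X$ is c\`adl\`ag and adapted and $E\supset\{\sup_t|X_t|>c\}$, then $|X^{\tau_E}|\le c$.

The next lemma is the automatic continuity property on which the theorem rests.

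\begin{lemma}\label{lemcont}
For every $p\in(0,1)$ there is $\tau\in\cT$, with $\bP(\tau<T)\le p$, which has the following property. For all $c,\eps>0$ there is $\delta=\delta(c,\eps)\in(0,1]$ such that, for all $\rho\in\cT$ and $A\in\sF_\tau$,
\[
\cE_\rho[-c\one_A]\ge-\eps\quad\text{on }\{\bP_\rho(A)\le\delta\}.
\]
\end{lemma}
\begin{proof}
\textbf{Step 1 (The bad set is small).} Fix $c>0$. Call $(\rho,F,A)$ a \emph{$k$-triple} if $\rho\in\cT$, $F\in\sF_\rho$, $A\in\sF_T$ and
\[
\bP_\rho(A)\le2^{-k}\quad\text{and}\quad\cE_\rho[c\one_{A^c}]\le2^{-k}\quad\text{on }F.
\]
By locality and \eqref{compat}, we may assume that $A\subset F$ and that $\rho=T$ outside $F$. Given two such triples, put $G_1=F_1\cap\{\rho_1\le\rho_2\}$ and $G_2=F_2\setminus G_1$. Then $G_i\in\sF_{\rho_1\wedge\rho_2}$, $\rho_1\wedge\rho_2=\rho_i$ on $G_i$, and $G_1\cup G_2=F_1\cup F_2$. So
\[
\big(\rho_1\wedge\rho_2,\ F_1\cup F_2,\ (A_1\cap G_1)\cup(A_2\cap G_2)\big)
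\]
is a $k$-triple. Let $E^c_k$ be the essential union of the sets $F$ over all $k$-triples, the superscript recording the value of $c$. These events decrease in $k$. We claim that $\bP(E^c_k)\to0$.

Suppose that the limit is positive. By stability under unions, there are $k$-triples $(\rho_k,F_k,A_k)$ with $\bP(E^c_k\setminus F_k)\le2^{-k}$. Also $\bP(A_k)\le2^{-k}$. So for large $l$ the event $G=\bigcap_{k\ge l}(F_k\setminus A_k)$ has positive probability. For $k\ge l$, the variable $\cE_{\rho_k}[c\one_G]$ is at most $2^{-k}$ on $F_k$ and vanishes outside $F_k$. By (E3), $\cE_0[c\one_G]\le2^{-k}$ for all $k\ge l$. This contradicts (E4).\medskip

\noindent\textbf{Step 2 (A uniform gain).} Choose $k_m\ge1$ such that $E=\bigcup_{m\ge1}E^{1/m}_{k_m}$ has probability at most $p/2$, and let $\tau=\tau_E$. Fix $m$ and put $\theta=2^{-k_m}$. If $\rho\le\tau$, then \eqref{avoid} shows that $\cE_\rho[m^{-1}\one_{A^c}]>\theta$ on $\{\bP_\rho(A)\le\theta\}$. For $c\ge1/m$ we have $-c\one_A\ge-c+m^{-1}\one_{A^c}$. Therefore
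\begin{equation}\label{gain}
\cE_\rho[-c\one_A]\ge-c+\theta\quad\text{on }\{\bP_\rho(A)\le\theta\},\qquad\rho\le\tau,\ c\ge1/m.
\end{equation}

\noindent\textbf{Step 3 (Iteration).} Let $c\ge1/m$ and $c_j=\max(c-j\theta,1/m)$. We show by induction on $j$ that, for all $\rho\le\tau$ and $A\in\sF_\tau$,
\[
\cE_\rho[-c\one_A]\ge-c_j\quad\text{on }\{\bP_\rho(A)\le\theta^j\}.
\]
This is clear for $j=0$. Assume it for $j$, and put
\[
\sigma=\inf\{t\ge\rho:\bP_t(A)\ge\theta^j\}\wedge\tau,\qquad A'=\{\bP_\sigma(A)\ge\theta^j\}.
\]
Since $\bP_\tau(A)=\one_A$, we have $A\subset A'$. On $\{\bP_\rho(A)\le\theta^{j+1}\}$, continuity gives $\bP_\sigma(A)\le\theta^j$, and Markov's inequality gives $\bP_\rho(A')\le\theta$. On this event, the induction hypothesis and locality yield $\cE_\sigma[-c\one_A]\ge-c_j\one_{A'}$. Then (E3) and \eqref{gain} yield $\cE_\rho[-c\one_A]\ge-c_j+\theta\ge-c_{j+1}$.

To conclude, take $1/m\le\eps\wedge c$ and $\delta=\theta^j$ with $j$ so large that $c_j=1/m$. A general $\rho$ can be replaced by $\rho\wedge\tau$, by \eqref{compat}.
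\end{proof}

\begin{lemma}\label{lemreg}
For $\rho\in\cT$, let $V_\rho=\cE_\rho[\xi]$ with $\xi\in\Li$, or $V_\rho=X_\rho$ with $X$ an $\cE$-supermartingale. Then there is a c\`adl\`ag semimartingale $Y$ such that $Y_\rho=V_\rho$ for all $\rho\in\cT$.
\end{lemma}
\begin{proof}
Take $\tau$ from Lemma \ref{lemcont}. The family $(V_{\rho\wedge\tau})$ is of the same type as $V$, and it agrees with $V$ on $\{\tau=T\}$. A process which agrees with semimartingales on events of probability tending to $1$ is a semimartingale. So we may assume that $V_\rho=V_{\rho\wedge\tau}$ for all $\rho$. Let $|V|\le M$.

We use Lemma \ref{lemcont} in two ways. First, if $(\eta_n)$ is bounded in $\Li_\tau$ and tends to $0$ in probability, then for any stopping times $\rho_n$,
\begin{equation}\label{low}
\big(\cE_{\rho_n}[\eta_n]\big)^-\to0\quad\text{in probability.}
\end{equation}
This follows from $\eta_n\ge-\eps-c\one_{\{\eta_n<-\eps\}}$, where $c=\sup_n\|\eta_n\|$.

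Second, let $\rho_0\le\dots\le\rho_n$ be stopping times, $\Delta_k=V_{\rho_{k+1}}-V_{\rho_k}$, and let $H_k$ be $\{0,1\}$-valued and $\sF_{\rho_k}$-measurable. By locality and backward induction, $\cE_{\rho_i}[\sum_{k\ge i}H_k\Delta_k]\le0$. Hence, for $A\in\sF_\tau$,
\begin{equation}\label{risk}
\sum_{k\ge i}H_k\Delta_k\ge2-c\one_A\quad\Longrightarrow\quad\bP_{\rho_i}(A)>\delta(c,1)\ \text{ a.s.}
\end{equation}

\noindent\textbf{Step 1 (One-sided limits).} Let $-M\le a<b\le M$, and let the $\rho_k$ form a dyadic grid. Let $u_i$ be the number of upcrossings of $[a,b]$ by $V_{\rho_i},\dots,V_{\rho_n}$. Doob's strategy gives $\sum_{k\ge i}H_k\Delta_k\ge(b-a)u_i-2M$. Choose $j$ with $(b-a)j\ge2M+2$. By \eqref{risk}, $\bP_{\rho_i}(u_i\ge j)\le1-\delta$ with $\delta=\delta(2M+2,1)$. Conditioning at the end of every $j$th upcrossing, we get $\bP(u_0\ge lj)\le(1-\delta)^l$ for all $l$, whatever the grid. So $(V_t)_{t\in\mathbb D}$ has one-sided limits everywhere, a.s. Let $Y$ be the c\`adl\`ag adapted process of its right limits, with $Y_T=V_T$.\medskip

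\noindent\textbf{Step 2 (Identification).} Let $\rho\in\cT$, and take dyadic stopping times $\rho_n\downarrow\rho$ with $\rho_n>\rho$ on $\{\rho<T\}$. Then $V_{\rho_n}\to Y_\rho$ and $V_\rho-Y_\rho\ge\cE_\rho[V_{\rho_n}-Y_\rho]$. By \eqref{low}, $V_\rho\ge Y_\rho$.

Let now $\rho>0$. Since $\rho$ is predictable, there are dyadic stopping times $\sigma_n\to\rho$ with $\bP(\sigma_n\ge\rho)\to0$. With $\rho_n=\sigma_n\wedge\rho$, we have $V_{\rho_n}\to Y_{\rho-}$ and $\bE_{\rho_n}[V_\rho]\to V_\rho$ in probability. Moreover,
\[
V_{\rho_n}-\bE_{\rho_n}[V_\rho]\ge\cE_{\rho_n}\big[V_\rho-\bE_{\rho_n}[V_\rho]\big].
\]
By \eqref{low}, $Y_{\rho-}\ge V_\rho$. In particular, $Y$ has no upward jumps.

If $V$ is given by $X$, then $Y=X$. If $V_\rho=\cE_\rho[\xi]$, put $\sigma=\inf\{t\ge\rho:Y_t>Y_\rho+\eps\}\wedge T$. On $\{\rho<T\}$ we have $\sigma>\rho$, so $V_\sigma\le Y_{\sigma-}\le Y_\rho+\eps$. Hence $V_\rho=\cE_\rho[V_\sigma]\le Y_\rho+\eps$. In both cases $V_\rho=Y_\rho$.\medskip

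\noindent\textbf{Step 3 (The drift estimate).} Put $\delta=\delta(3+4M,1)$, $\gamma=8/\delta$ and $\lambda=3\gamma$. Consider stopping times $\rho_0\le\dots\le\rho_n$ such that $\Delta_k\le1/\lambda$ for all $k$. Define
\[
m_k=\bE_{\rho_k}[\Delta_k],\qquad v_k=\bE_{\rho_k}[\Delta_k^2],\qquad H_k=\one_{\{m_k>\gamma v_k\}},
\]
\[
S_{i,j}=\sum_{i\le k<j}H_km_k,\qquad N_{i,j}=\sum_{i\le k<j}H_k(\Delta_k-m_k).
\]
Note that $0\le H_km_k\le1$. Fix $i$, and let $\nu$ be the first $j\ge i$ such that $S_{i,j}\ge3$, or $|N_{i,j}|\ge1$, or $j=n$. Then $S_{i,\nu}\le4$, so
\[
\bP_{\rho_i}(|N_{i,\nu}|\ge1)\le\bE_{\rho_i}\sum_{i\le k<\nu}H_kv_k\le\frac4\gamma=\frac\delta2.
\]
The sum $\sum_{i\le k<\nu}H_k\Delta_k=S_{i,\nu}+N_{i,\nu}$ is always at least $-1-4M$. It is at least $2$ outside $A=\{S_{i,\nu}<3\}\cup\{|N_{i,\nu}|\ge1\}$. By \eqref{risk}, $\bP_{\rho_i}(A)>\delta$. On $A\cap\{|N_{i,\nu}|<1\}$ we have $\nu=n$, and therefore $\bP_{\rho_i}(S_{i,n}<3)\ge\delta/2$.

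Let $s=\max_i\|\bE_{\rho_i}[S_{i,n}]\|$. Conditioning at the first $j$ with $S_{i,j}\ge3$ gives $s\le4+(1-\delta/2)s$. Thus $s\le8/\delta$.\medskip

\noindent\textbf{Step 4 (The semimartingale property).} Let $R=-e^{-\lambda Y}$. Since $e^x\ge1+x+x^2/3$ for $x\ge-1$,
\[
\bE_{\rho_k}[R_{\rho_{k+1}}-R_{\rho_k}]\le\lambda e^{-\lambda Y_{\rho_k}}(m_k-\gamma v_k)\le\lambda e^{\lambda M}H_km_k.
\]
Take a deterministic partition $(t_j)$ of $[0,T]$. Refine it by letting $\rho_{k+1}$ be the first time after $\rho_k$ at which either $Y$ reaches $Y_{\rho_k}+1/\lambda$ or a point $t_j$ is met. Since $Y$ is c\`adl\`ag without upward jumps, $\Delta_k\le1/\lambda$ and $\rho_k=T$ eventually. Step 3 and bounded convergence give
\[
\sum_j\bE\Big[\big(\bE_{t_j}[R_{t_{j+1}}-R_{t_j}]\big)^+\Big]\le\frac{8\lambda e^{\lambda M}}{\delta}.
\]
As $R$ is bounded, the corresponding sum of absolute values is also bounded over all partitions. So $R$ is a c\`adl\`ag quasimartingale, hence a semimartingale by Rao's theorem \cite[Chapter III]{Pr}. The same is then true of $Y=-\lambda^{-1}\log(-R)$.
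\end{proof}

\begin{lemma}\label{lemclass}
The elements of $\cM$ are semimartingales, and the following hold.
\begin{description}
\item[(i)] If $X\in\cM$, $c\in\mathbb R$ and $K$ is c\`adl\`ag, adapted and non-decreasing, then $X+c-K\in\cM$.
\item[(ii)] $\cM$ is closed under ucp convergence.
\item[(iii)] If $X,X'\in\cM$ and $S\in\mathcal P$, then $\one_S\cdot X+\one_{S^c}\cdot X'\in\cM$.
\item[(iv)] A non-decreasing element of $\cM$ is constant.
\end{description}
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{lemreg}. For (i), localize $K$ by \eqref{avoid} and use (E1) and (E2). Assertion (iv) follows from (E4).

For (ii), let $X^k\to X$ in ucp. We may assume that the events $E_k=\{\sup_t|X^k_t-X_t|>2^{-k}\}$ satisfy $\bP(E_k)\le2^{-k}$. Choose localizing times $\tau_k$ for $X^k$ with $\bP(\tau_k<T)\le2^{-k}$. For large $l$, put $E=\bigcup_{k\ge l}E_k$ and $\tau=\tau_E\wedge\inf_{k\ge l}\tau_k$. Then $\bP(\tau<T)\le6\cdot2^{-l}$, and by \eqref{avoid} the $\cE$-supermartingales $(X^k)^\tau$ converge to $X^\tau$ for $\|\cdot\|$. Since each $\cE_\sigma$ is $1$-Lipschitz, $X^\tau$ is an $\cE$-supermartingale.

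For (iii), suppose first that $S=\bigcup_kF_k\times(t_k,t_{k+1}]$ for a finite partition of $[0,T]$ and $F_k\in\sF_{t_k}$. After localization, $X$ and $X'$ are $\cE$-supermartingales. Given $\sigma\le\rho$, put $\rho_k=(t_k\vee\sigma)\wedge\rho$. Between $\rho_k$ and $\rho_{k+1}$, the increment of the spliced process is that of $X$ on an event of $\sF_{\rho_k}$, and that of $X'$ on its complement. Locality and backward induction give the supermartingale inequality between $\sigma$ and $\rho$. By (ii) and dominated convergence for stochastic integrals, the sets $S$ for which (iii) holds form a monotone class. So (iii) holds for all $S\in\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thdec}]
For predictable $(Z,a)$ with $\int_0^T(|Z_t|^2+|a_t|)dt<\infty$ a.s., write $J(Z,a)=\int Z\,dB-\int a\,dt$. Let $\mathcal C$ be the set of such pairs with $J(Z,a)\in\cM$. It contains $(0,0)$.\medskip

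\noindent\textbf{Step 1 (Removing the singular part).} Let $X\in\cM$, and write $X=X_0+\int Z\,dB-C$ with $C$ predictable and of finite variation. By the predictable Radon--Nikodym theorem \cite[Proposition I.3.13]{JS},
\[
dC=a\,dt+\one_{S^+}|dC|-\one_{S^-}|dC|,
\]
where $a$ is predictable and $S^\pm$ are disjoint predictable sets whose sections have Lebesgue measure zero. By Lemma \ref{lemclass}(iii) with $X'=0$, the non-decreasing process $\one_{S^-}\cdot X$ belongs to $\cM$. By (iv), it vanishes. Likewise $J(Z,a)=\one_{(S^+\cup S^-)^c}\cdot X$ belongs to $\cM$. Thus
\begin{equation}\label{split}
X=X_0+J(Z,a)-K,\qquad(Z,a)\in\mathcal C,\quad K\text{ non-decreasing}.
\end{equation}
Conversely, every process of this form is in $\cM$, by (i).\medskip

\noindent\textbf{Step 2 (The generator).} The $\sigma$-field $\mathcal P$ is countably generated up to null sets. So $\mathcal C$ contains a sequence $(Z^j,a^j)_{j\ge1}$ which is dense for convergence in measure. With $\inf\emptyset=+\infty$, define
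\[
g(t,z)=\lim_{r\downarrow0}\ \inf\{a^j_t:\ j\ge1,\ |Z^j_t-z|<r\}.
\]
This is a generator. Every $(Z,a)\in\mathcal C$ is an a.e.\ limit of pairs $(Z^j,a^j)$, so it satisfies $g(\cdot,Z)\le a$ a.e.

Conversely, let $g(\cdot,Z)\le a$ a.e., with $J(Z,a)$ well defined, and let $\eps>0$. Let $S_j$ be the predictable set on which $j$ is the first index with $|Z^j-Z|<\eps$ and $a^j<a+\eps$. These sets form a partition, up to a null set. By (iii) and (i),
\[
J\Big(\sum_{j\le n}\one_{S_j}Z^j,\ \sum_{j\le n}\one_{S_j}(a+\eps)\Big)\in\cM.
\]
Letting $n\to\infty$ and then $\eps\to0$, we get $J(Z,a)\in\cM$ by (ii). Together with \eqref{split}, this shows that $\cM$ is the set of supersolutions for $g$. Uniqueness follows from Remark \ref{remdet}.\medskip

\noindent\textbf{Step 3 (Properties of $g$).} We have $g(\cdot,0)\le0$ because $(0,0)\in\mathcal C$. The process $J(0,g(\cdot,0)\vee(-1))$ is a non-decreasing supersolution, so $g(\cdot,0)=0$ by (iv).

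Next, let $\xi\ge0$ with $\bP(\xi>0)>0$, and let $X^k\ge0$ be supersolutions with $X^k_T\ge\xi$. Choose localizing times $\tau_k$ with $\sum_k\bP(\tau_k<T)<\bP(\xi>0)$, and put $F=\bigcap_k\{\tau_k=T\}$. Then
\[
X^k_0\ge\cE_0[X^k_{\tau_k}]\ge\cE_0[\xi\one_F]>0,
\]
so $X^k_0$ cannot tend to $0$. Lemma \ref{lemQ} now gives the lower bound on $g$.

Finally, by Lemma \ref{lemreg} and (E3), the family $\cE_\tau[\xi]$ is given by an $\cE$-supermartingale $Y$ with $Y_T=\xi$. Hence $Y$ satisfies \eqref{bsde}.
\end{proof}

\begin{remark}{\upshape
Suppose that $\cE_0$ is strictly monotone. Then $K=0$ in Theorem \ref{thdec}, still without any continuity assumption. Indeed, $Y+K$ is a supersolution. For its localizing times $\tau$ we get $\cE_0[Y_\tau+K_\tau]\le Y_0=\cE_0[Y_\tau]$, and so $K_\tau=0$.}
\end{remark}

\begin{remark}{\upshape
Axiom (E4) cannot be omitted, even for convex families with the Fatou property. Let $\ell$ be the local time at $0$ of the first coordinate of $B$. Let $\cE_\tau[\xi]$ be the smallest $\sF_\tau$-measurable variable which dominates $\xi-(\ell_T-\ell_\tau)$. Given $\sF_\tau$, the increment $\ell_T-\ell_\tau$ is arbitrarily small with positive probability. It follows that (E1)--(E3) and (E5) hold, and that $\cE_t[\ell_T\wedge1]=\ell_t\wedge1$. This process increases along a singular measure, so it is not a supersolution for any generator.}
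\end{remark}

\section{Valuations with the Fatou property}

Under (E5), the generator of Theorem \ref{thdec} determines the valuation.

\begin{theorem}\label{thmain}
The map $g\mapsto\cE^g$ is a bijection from the arbitrage-free generators onto the valuations with the Fatou property. The $\cE^g$-supermartingales are exactly the bounded supersolutions for $g$.
\end{theorem}
\begin{proof}
By Theorem \ref{thgen}, the map takes its values in the stated set.\medskip

\noindent\textbf{Step 1 (Surjectivity).} Let $\cE$ satisfy (E1)--(E5), and let $g$ be given by Theorem \ref{thdec}. Let $X$ be a bounded supersolution, with localizing times $\tau_n$ such that $\sum_n\bP(\tau_n<T)<\infty$. For $\sigma\le\rho$, inequality \eqref{fatou} gives
\[
\cE_\sigma[X_\rho]\le\liminf_n\cE_\sigma[X_{\rho\wedge\tau_n}]\le\liminf_nX_{\sigma\wedge\tau_n}=X_\sigma.
\]
So the bounded supersolutions are exactly the $\cE$-supermartingales. In particular, $X_T\ge\xi$ implies $X_\sigma\ge\cE_\sigma[\xi]$. By (E4), $g$ is arbitrage-free. Since $\cE_\cdot[\xi]$ is itself a bounded supersolution, it is the smallest one. Hence $\cE=\cE^g$.\medskip

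\noindent\textbf{Step 2 (Injectivity).} Let $g,g'$ be arbitrage-free with $\cE^g=\cE^{g'}=\cE$. Let $X$ be a bounded continuous supersolution for $g'$. Stopping and minimality show that $X$ is an $\cE$-supermartingale. Put
\[
\rho_0=0,\qquad\rho_{k+1}=\inf\{t\ge\rho_k:|X_t-X_{\rho_k}|\ge\eps\}\wedge T.
\]
Define $X^\eps_T=X_T$, and let $X^\eps$ be equal on $[\rho_k,\rho_{k+1})$ to the minimal supersolution for $g$ with terminal value $X_{\rho_{k+1}}$. At $\rho_k$ we switch from the value $X_{\rho_k}$ to the smaller value $\cE_{\rho_k}[X_{\rho_{k+1}}]$. There are a.s.\ finitely many switches, so $X^\eps$ is a supersolution for $g$. Moreover, $|X^\eps-X|\le2\eps$. By Lemmas \ref{lemQ} and \ref{lemlim}, $X$ is a supersolution for $g$. Remark \ref{remdet} gives $g\le g'$, and $g=g'$ follows by symmetry.
\end{proof}

For valuations above the linear expectation, the class of generators is explicit.

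\begin{corollary}\label{corpos}
The map $g\mapsto\cE^g$ is a bijection from the generators with $g\ge0$ and $g(\cdot,0)=0$ onto the families which satisfy \emph{(E1)--(E3)}, \emph{(E5)} and $\cE_0\ge\bE$. For such a generator, put
\[
g_n(t,z)=\inf_{z'}\{g(t,z')+n|z-z'|\}.
\]
Then the solution $Y^n$ of the Lipschitz BSDE with data $(\xi,g_n)$ satisfies $Y^n_t\uparrow\cE^g_t[\xi]$ a.s., for every $t$.
\end{corollary}
\begin{proof}
If $g\ge0$, then $\cE^g_0\ge\bE$ by Remark \ref{remex}. Conversely, $\cE_0\ge\bE$ implies (E4), so $\cE=\cE^g$ for a unique arbitrage-free $g$. Every bounded supersolution satisfies $\bE[X_T]\le X_0$. If $g$ were not non-negative, we could select a bounded pair with $g(\cdot,Z)\le a<0$ on a non-null set and $(Z,a)=0$ elsewhere. The process $J(Z,a)$, stopped at a high level, would violate this inequality.

The $g_n$ are Lipschitz, $0\le g_n\le n|z|$, and $g_n\uparrow g$. By the Lipschitz comparison theorem, $-\|\xi\|\le Y^n\le Y^{n+1}\le Y^\xi$. For $n\ge m$, $Y^n$ is a supersolution for $g_m$. So the process $X$ given by Lemma \ref{lemlim} is a supersolution for every $g_m$, and hence for $g$. Therefore $Y^\xi_t\le X_t\le\lim_nY^n_t\le Y^\xi_t$.
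\end{proof}

\begin{remark}{\upshape
The valuation $\cE^g$ is convex if and only if $g$ is convex in $z$. Indeed, $\cE^g$ is convex exactly when its supermartingales form a convex set, and by the selection argument of Remark \ref{remdet} this happens exactly when $g$ is convex. The convex case of Corollary \ref{corpos} is the setting of \cite{DPR}. Injectivity shows that no convexification takes place in general. For example, two different closed constraint sets in Remark \ref{remex} give different superhedging valuations, even when they have the same convex hull.}
\end{remark}

\section{Mean-field reflected BSDEs}

We now apply these results to the equation
\begin{equation}\label{mf}
\begin{cases}
Y_t=\xi+\int_t^Tf(s,Y_s,\bP_{Y_s},Z_s)\,ds-\int_t^TZ_s\,dB_s+K_T-K_t,&0\le t\le T,\\[2pt]
Y_t\ge h(t,Y_t,\bP_{Y_t}),&0\le t\le T,
\end{cases}
\end{equation}
where $\bP_{Y_t}$ is the law of $Y_t$ and $K$ is non-decreasing. Our assumptions are as follows.
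\begin{description}
\item[(H1)] $\xi\in\Li$ and $\xi\ge h(T,\xi,\bP_\xi)$.
\item[(H2)] The driver $f$ is jointly measurable, predictable in $(\omega,t)$ and lower semicontinuous in $z$, with values in $(-\infty,+\infty]$. The generator $f(\cdot,0,\delta_0,\cdot)$ satisfies (Q), and $f(\cdot,0,\delta_0,0)$ is bounded above.
\item[(H3)] There is $\beta\ge0$ such that $f(t,y,\mu,z)\le f(t,y',\mu',z)+\beta(|y-y'|+W_1(\mu,\mu'))$.
\item[(H4)] $h(\cdot,y,\mu)\in\Di$ for all $(y,\mu)\in\mathbb R\times\mathcal P_1(\mathbb R)$, and there are $\gamma_1,\gamma_2\ge0$ such that
\[
|h(t,y,\mu)-h(t,y',\mu')|\le\gamma_1|y-y'|+\gamma_2W_1(\mu,\mu').
\]
\end{description}
There is no upper bound on $f$ away from $z=0$. So $K$ may have to act away from the obstacle, and we replace the Skorokhod condition by minimality, as Peng and Xu \cite{PX} do for constrained reflected equations. For $U\in\Di$, put
\[
f^U(t,z)=f(t,U_t,\bP_{U_t},z),\qquad L^U_t=h(t,U_t,\bP_{U_t})\one_{\{t<T\}}+\xi\one_{\{t=T\}}.
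\]
We call $Y\in\Di$ a \emph{minimal solution} of \eqref{mf} if it is the smallest supersolution for $f^Y$ above $L^Y$.

\begin{theorem}\label{thmf}
Assume \emph{(H1)--(H4)} and $\gamma_1+\gamma_2<1$. Then \eqref{mf} has a unique minimal solution $Y$.

Suppose in addition that $f=g(t,z)+f_0(t,y,\mu)$, where $f_0(\cdot,0,\delta_0)$ is bounded and $g$ is the generator of an arbitrary valuation $\cE$ with the Fatou property. Then $Y$ is the only process in $\Di$ such that, for all $t$,
\[
Y_t=\esssup_{\tau\in\cT_t}\cE_t\Big[L^Y_\tau+\int_t^\tau f_0(s,Y_s,\bP_{Y_s})\,ds\Big].
\]
\end{theorem}

The second part relies on the following general form of \eqref{snell}.

\begin{lemma}\label{lemsnell}
Let $\cE=\cE^g$ be a valuation with the Fatou property, and let $L\in\Di$. The smallest supersolution $Y$ above $L$ satisfies $Y_t=\esssup_{\tau\in\cT_t}\cE_t[L_\tau]$ for all $t$.
\end{lemma}
\begin{proof}
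Denote the right-hand side by $V_t$. The process $Y$ exists by Lemma \ref{lemmin}. It is an $\cE$-supermartingale, so $Y_t\ge V_t$.

On the grid $t_k=kT2^{-n}$, define $R_{2^n}=L_T$ and $R_k=L_{t_k}\vee\cE_{t_k}[R_{k+1}]$. Put $X^n_t=\cE_t[R_{k+1}]$ on $[t_k,t_{k+1})$, and $X^n_T=L_T$. Then $X^n$ is a supersolution. By backward induction, for $t<T$ the variable $X^n_t$ is the maximum of $\cE_t[L_\tau]$ over the grid-valued stopping times $\tau>t$. The maximum is attained at the first $t_k>t$ with $R_k=L_{t_k}$. Hence $X^n$ increases with $n$, and $X^n_t\le V_t$.

By \eqref{fatou} and the right-continuity of $L$, we have $\lim_nX^n_t\ge L_t$. So the supersolution $X$ given by Lemma \ref{lemlim} lies above $L$. Therefore $Y_t\le X_t\le\lim_nX^n_t\le V_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmf}]
For $U\in\Di$, the generator $f^U$ satisfies (Q), and $L^U\in\Di$. For large $c$, the process $c(1+T-t)$ is a supersolution above $L^U$. By Lemma \ref{lemmin}, there is a smallest such supersolution $\Gamma(U)\in\Di$.

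Fix $\lambda>2\beta$ and put $q=\max(\gamma_1+\gamma_2,2\beta/\lambda)<1$. Suppose that $|U_t-U'_t|\le\kappa e^{\lambda(T-t)}$ for all $t$. By (H3) and (H4),
\[
f^U(t,z)\le f^{U'}(t,z)+\lambda q\kappa e^{\lambda(T-t)},\qquad L^U_t\le L^{U'}_t+q\kappa e^{\lambda(T-t)}.
\]
So $\Gamma(U')_t+q\kappa e^{\lambda(T-t)}$ is a supersolution for $f^U$ above $L^U$, and it dominates $\Gamma(U)$. By symmetry, $\Gamma$ is a contraction on $\Di$ for the norm $\sup_te^{-\lambda(T-t)}\|U_t\|$. Its fixed point is the unique minimal solution.

In the second case, let $F_t=\int_0^tf_0(s,U_s,\bP_{U_s})\,ds$. Then $\Gamma(U)+F$ is the smallest supersolution for $g$ above $L^U+F$. Lemma \ref{lemsnell} and (E2) show that the optimal stopping equation in the statement is the equation $Y=\Gamma(Y)$.
\end{proof}

\begin{remark}{\upshape
Under the hypotheses of \cite[Theorem 3.1]{HMW}, the comparison principle and the Snell envelope representation show that the solution constructed there is minimal. So the two notions agree in that case. Theorem \ref{thmf} retains the condition $\gamma_1+\gamma_2<1$ and the lower quadratic bound of that theorem. It dispenses with the upper quadratic bound, and it replaces local Lipschitz continuity in $z$ by lower semicontinuity.}
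\end{remark}

\appendix
\section{Appendix: deterministic times}

In \cite{CHMP,HMPY}, time consistency is required at deterministic times only. The next lemma shows that Theorem \ref{thmain} also applies in that formulation.

\begin{lemma}
Let $(\cE_t)_{t\in[0,T]}$ satisfy \emph{(E1)--(E5)} with deterministic times in place of stopping times. Then it extends to a valuation with the Fatou property.
\end{lemma}
\begin{proof}
For a stopping time $\sigma$ with finitely many values, put $\cE_\sigma=\sum_t\one_{\{\sigma=t\}}\cE_t$. By locality and induction, (E1)--(E3) hold for such times. So do \eqref{compat} and \eqref{fatou}, with the same proofs.

Let $\tau\in\cT$, and let $\tau_n\downarrow\tau$ be its upper dyadic approximations. Fix $\xi$ with $|\xi|\le M$, and put $\eta_n=\cE_{\tau_n}[\xi]$. For $a<b$, consider
\[
E=\{\liminf\eta_n<a<b<\limsup\eta_n\}\in\sF_\tau.
\]
Let $u_n$ be the number of upcrossings of $[a,b]$ by $\eta_n,\dots,\eta_1$. Doob's strategy, run on $E$, gives
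\[
\cE_0\big[\one_E\min((b-a)u_n-2M,\,1)\big]\le0.
\]
The argument increases to $\one_E$. By (E5) and (E4), $\bP(E)=0$. So $\eta=\lim\eta_n\in\Li_\tau$ exists, and we define $\cE_\tau[\xi]=\eta$. Properties (E1) and (E2) pass to the limit.

We claim that, for every $\sigma$ with finitely many values,
\begin{equation}\label{ext}
\cE_\sigma[\eta]=\cE_\sigma[\xi]\quad\text{on }\{\sigma\le\tau\}.
\end{equation}
On this event $\cE_\sigma[\eta_n]=\cE_\sigma[\xi]$, so \eqref{fatou} gives $\cE_\sigma[\eta]\le\cE_\sigma[\xi]$. For the converse, the events $F_n=\{\eta_k\le\eta+\eps\text{ for all }k\ge n\}$ belong to $\sF_{\tau_n}$ and increase to $\Omega$. The variables $\xi_n=\xi\one_{F_n}-M\one_{F_n^c}$ increase to $\xi$, and $\cE_{\tau_n}[\xi_n]\le\eta+\eps$. Hence $\cE_\sigma[\xi_n]\le\cE_\sigma[\eta]+\eps$ on $\{\sigma\le\tau\}$, and \eqref{fatou} proves the claim.

Taking $\sigma=\tau=t$ in \eqref{ext} shows that the new family extends the old one. Finally, let $\sigma\le\tau$ be arbitrary, with upper dyadic approximations $\sigma_n$. On $\{\sigma<\tau\}$ we have $\sigma_n\le\tau$ for large $n$, so \eqref{ext} gives $\cE_\sigma[\eta]=\cE_\sigma[\xi]$. On $\{\sigma=\tau\}$, both sides equal $\eta$. This proves (E3).
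\end{proof}

\end{document}
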